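# Naturality of sutured monopole and instanton homology via spiral closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Baldwin and Sivek's theorem that sutured monopole and instanton homology are functors to projectively transitive systems. The main observation is that one closed 3-manifold can be a closure of the same sutured manifold in genus $g$ and in genus $k(g-1)+1$, with the same Floer group. This replaces excision along tori. It also shows that the mapping class group of the auxiliary surface acts trivially. The argument works over $\mathbb Z$, which answers a question of Baldwin and Sivek.

## 1. Introduction

Kronheimer and Mrowka [KM] assign a Floer group $H(D)$ to each closure $D$ of a balanced sutured manifold, and prove that its isomorphism class is independent of $D$. Following Baldwin and Sivek [BS], we consider four versions.

| Theory | Defined on | Coefficients |
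|---|---|---|
| $SHM$ | closures | $\mathbb Z$ |
| $\underline{SHM}$ | marked closures | $\mathcal R$ |
| $SHI$ | odd closures | $\mathbb C$ |
| $\underline{SHI}$ | marked odd closures | $\mathbb C$ |

Here $\mathcal R$ is a commutative ring without $\mathbb Z$-torsion, equipped with a homomorphism $\exp:\mathbb R\to\mathcal R^\times$. This includes the Novikov-type rings of [BS]. We write $\doteq$ for equality up to a unit of the coefficient ring.

**Theorem.** *Let $H$ be one of these four theories. Let $f:(M,\gamma)\to(M',\gamma')$ be a diffeomorphism of balanced sutured manifolds, and let $D,D'$ be closures of them of the appropriate kind and of any genera. There is an isomorphism*
$$\Psi^f_{D,D'}:H(D)\to H(D'),$$
*well defined up to a unit, with the following properties.*

1. *It depends only on the isotopy class of $f$.*
2. *$\Psi^{f'}_{D',D''}\circ\Psi^f_{D,D'}\doteq\Psi^{f'f}_{D,D''}$.*
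3. *If $f$ extends to a diffeomorphism $h$ from $D$ to $D'$, then $\Psi^f_{D,D'}\doteq h_*$. In particular, $\Psi^{\rm id}_{D,D}\doteq{\rm id}$.*

*Under canonical identifications, the twisted maps are the untwisted ones, tensored with $\mathcal R$ in the monopole case.*

For $f={\rm id}$, this says that the groups $H(D)$ form a *projectively transitive system*: a family of modules with isomorphisms between them, defined up to units and closed under composition. For general $f$, it says that this system is a functor on the category $\mathbf{DiffSut}$ of balanced sutured manifolds and isotopy classes of diffeomorphisms.

**Previous work.** Baldwin and Sivek proved the theorem for the twisted theories, and for the untwisted theories in each fixed genus. They asked whether the untwisted monopole groups can be related naturally across genera [BS, §1.4].

Within one genus, they define maps by factoring gluing diffeomorphisms into Dehn twists, and then prove independence of all choices. This uses results on diffeomorphism groups of thickened surfaces and on invariants of Lefschetz fibrations. To change the genus they use excision along tori, which requires twisted coefficients and a second independence proof.

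Li [Li] later described the maps of [BS] by excision. Li and Ye [LY] axiomatized the construction in a fixed genus. To my knowledge, [BS] remains the only proof of naturality across genera.

**What is new.** We change the genus by changing the surface inside a fixed closed manifold, so the comparison map is the identity. One lemma about this construction (Lemma 4) gives independence of choices both within a genus and across genera.

We need no torus excision, no results on diffeomorphism groups of 3-manifolds, and no general nonvanishing theorem for symplectic manifolds. The integral theory is treated directly, answering the question above, and the twisted theorem follows in a paragraph. No result of [BS] is used in the proof.

**Borrowed ideas.** The maps of §3 are Kronheimer and Mrowka's excision isomorphisms. The idea of comparing them with 2-handle maps, by filling in a Lefschetz fibration, is from [BS]. Lemma 1 is a special case of [BS, Appendix B], and its instanton version is due to Sivek [S]. We prove both directly. The spiral is modelled on the classical fact that a surface times a circle has fibres of many genera [T].

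## 2. Conventions and standard results

Let $I=[0,1]$. Manifolds are smooth and oriented, and diffeomorphisms preserve orientation. We suppress collars and the rounding of corners.

A *slab* in a closed connected 3-manifold $Y$ is a submanifold $P\cong R\times I$ whose *exterior* $X=Y\setminus\operatorname{int}P$ is connected. Here $R$ is a closed connected surface of genus $g\ge2$. We remember which boundary component of $P$ is the top, but not the product structure. Put
$$H(Y|R)=\bigoplus_{c_1(\mathfrak s)\cdot R=2g-2}HM_\bullet(Y,\mathfrak s).$$

We regard a sutured manifold $M$ as having corners, with $\partial M=R_+\cup(\gamma\times I)\cup R_-$. One passes to this picture from the smooth one in [BS] by deleting a tubular neighbourhood of $\gamma$. Such neighbourhoods are unique up to isotopy, also in families. The choice therefore does not affect isotopy classes of diffeomorphisms or embeddings, which are all that our maps depend on.

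A *closure* $D=(Y,P,m)$ of genus $g$ consists of a genus $g$ slab $P\subset Y$ and an embedding $m:M\to X$ taking $R_+$ into the bottom of $P$. We require that $m$ extend to a diffeomorphism
$$M\cup_{\gamma\times I}(F\times I)\to X$$
for some connected surface $F$ of positive genus. The extension is not part of the data. We set $SHM(D)=H(Y|R)$.

A *marked* closure also has an oriented nonseparating curve $\eta$ in an interior level surface of $P$. Then $\underline{SHM}(D)=H(Y|R;\Gamma_\eta)$, where $\Gamma_\eta$ is the local system of [KM, §2.2]. Odd closures are defined in §6.

We use the following facts about monopole Floer homology.

**(F1) Gluing** [KM, §2.5]. Cobordisms, possibly with several ends, induce maps on the groups $H(\,\cdot\,|R)$. These are defined up to sign and are compatible with gluing. Between connected 3-manifolds whose surfaces are homologous and of equal genus, they are restrictions of the usual cobordism maps. A diffeomorphism $h$ induces $h_*$ through its mapping cylinder.

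A 4-manifold bounding $Y$ has a relative invariant in $H(Y|R)$. If $Y$ cuts a closed 4-manifold with $b^+\ge2$ in two, the two relative invariants pair, up to sign, to the sum of the Seiberg–Witten invariants with $c_1\cdot R=2g-2$.

**(F2) Surface bundles** [KM, Lemma 4.7 and Corollary 2.3]. If $N$ fibres over the circle with fibre $R$, then $H(N|R)\cong\mathbb Z$. Also $H(R\times S^1|R;\Gamma_\eta)\cong\mathcal R$.

**(F3) Excision** [KM, §3, especially Theorem 3.1 and its proof]. Let $R$ be nonseparating in $Y$ and a fibre of a surface bundle $N$. Cut both manifolds along $R$, and glue the resulting pieces $X_1,X_2$ to each other to form $Y'$. The excision cobordism is the union of $X_1\times I$, $X_2\times I$ and $R\times(\text{saddle})$. It induces an isomorphism
$$H(Y|R)\otimes H(N|R)\to H(Y'|R).$$
The same holds with local coefficients, for a curve $\eta\subset X_2$ and the cylinder $\eta\times I$.

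**(F4) Adjunction** [KM, §2.4]. If $T\subset Y$ is a torus and $HM_\bullet(Y,\mathfrak s)\ne0$, then $c_1(\mathfrak s)\cdot T=0$.

**(F5) The K3 surface** [GS]. On a blown-up K3 surface with exceptional classes $e_i$, the Seiberg–Witten invariant is $\pm1$ when $c_1=\sum\pm e_i$, and is zero otherwise.

We also use three classical facts about a compact connected surface of positive genus. The first two hold with a marked point as well, regarded as a puncture.

**(S1)** Diffeomorphisms that are homotopic rel boundary are isotopic rel boundary [E].

**(S2)** The mapping class group rel boundary is generated by Dehn twists about nonseparating and boundary-parallel curves. In genus at least 2, the nonseparating twists suffice. The right-handed nonseparating twists are all conjugate [FM, §§3.3, 4.4].

**(S3)** Cutting a 3-manifold along the surface and regluing by a Dehn twist is $\pm1$ surgery on the twisting curve, relative to the surface framing [Lic]. Thus one of the two manifolds is $-1$ surgery on the other, by an identification that is the identity away from the curve.

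## 3. Replacing a slab

Let $L$ be $R\times D^2$ with a 2-handle attached along a nonseparating curve in a boundary fibre, with framing $-1$ relative to that fibre. Its diffeomorphism type depends only on $g$, and $\partial L$ is a surface bundle by (S3).

**Lemma 1.** *The relative invariant of $L$ generates $H(\partial L|R)\cong\mathbb Z$.*

*Proof.* Take an elliptic K3 surface with a section and a nodal fibre. Resolve the double points of the union of the section and $g$ regular fibres. This gives a surface of genus $g$ and square $2g-2$. The nodal fibre supplies a vanishing disc $\Delta$, with framing $-1$, for a nonseparating curve $a$ in the first regular fibre [GS, §8.2]. We take $\Delta$ disjoint from the section and from the other $g-1$ fibres.

Blow up $2g-2$ points of the surface away from $a$. Call the resulting manifold $K$ and the proper transform $R$. Then $R^2=0$ and $e_i\cdot R=1$ for each $i$. Since $a$ is nonseparating, the normal framing of $R$ along $a$ given by the fibration extends over $R$. A neighbourhood of $R\cup\Delta$ is therefore a copy of $L$.

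Exactly one of the classes $\sum\pm e_i$ evaluates to $2g-2$ on $R$. By (F1) and (F5), the relative invariant of $L$ divides $\pm1$. ∎

An *exterior map* from $(Y,P)$ to $(Y',P')$ is a diffeomorphism $C:X\to X'$ respecting top and bottom. Given one, identify the ends of $X\times I$ with $X$ and, through $C$, with $X'$. The closed manifold
$$N_C=P\cup(\partial X\times I)\cup P'$$
is an $R$-bundle over the circle. Attaching a collar of $N_C$ to $X\times I$ along $\partial X\times I$ gives a cobordism
$$E_C=(X\times I)\cup(N_C\times I)$$
from $Y\sqcup N_C$ to $Y'$. This is the excision cobordism: in (F3), the pieces $X_2\times I$ and $R\times(\text{saddle})$ together form the $R$-bundle over an annulus $N_C\times I$.

Choose a generator $e$ of $H(N_C|R)$ and define
$$\Psi_C:H(Y|R)\to H(Y'|R'),\qquad \Psi_C(x)=H(E_C)(x\otimes e).$$
By (F2) and (F3), this is an isomorphism, well defined up to sign.

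**Proposition 2.**

(a) *$\Psi_{C'C}\doteq\Psi_{C'}\Psi_C$.*

(b) *If $C$ extends to a diffeomorphism $h:Y\to Y'$, then $\Psi_C\doteq h_*$.*

(c) *Up to sign, $\Psi_C$ depends only on the isotopy class of $C$.*

(d) *Let $Y'$ be obtained by $-1$ surgery on a nonseparating curve in an interior level surface of $P$. Then the 2-handle cobordism induces $\pm\Psi_{\rm id}:H(Y|R)\to H(Y'|R)$.*

*Proof.* (a) The composite of $E_C$ and $E_{C'}$ has the form $(X\times I)\cup Z$, where $Z$ consists of the two collars glued along $P'$. So it is $E_{C'C}$ with $Z$ attached along $N_{C'C}$. Now $Z$ is an $R$-bundle over a pair of pants, that is, an excision cobordism from $N_C\sqcup N_{C'}$ to $N_{C'C}$. By (F3), it sends a product of generators to a generator. Apply (F1).

For (b) and (d), consider any cobordism $W=(X\times I)\cup Z$ from $Y$ to $Y'$ with $\partial Z=N_C$. It is $E_C$ with $N_C$ filled in by $Z$. If $Z$ has relative invariant $ne$, then (F1) gives
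$$H(W)=\pm n\,\Psi_C.\tag{1}$$

In (b), $W$ is the mapping cylinder of $h$, and $Z=R\times D^2$. Applying (1) to the identity cobordism of $R\times S^1$, whose group is $\mathbb Z$, shows that $n=\pm1$ for this $Z$. In (d), $Z=L$, so $n=\pm1$ by Lemma 1.

(c) A self-map of $X$ that is isotopic to the identity extends to a diffeomorphism of $Y$ that is isotopic to the identity. Apply (a) and (b). ∎

## 4. Spiral closures

Fix $g,k\ge2$. Fix once and for all a genus $g$ surface $R=S\cup A$, where $A=S^1\times[0,1]$ is a nonseparating annulus and $S$ is the closure of its complement. Thus $S$ has genus $g-1\ge1$. Let $s$ be the second coordinate on $A$. Also fix a smooth nondecreasing function $u:[0,1]\to[0,2]$ that equals $0$ near $0$ and $2$ near $1$, with $u(\frac12)=1$.

Let $X=M\cup(F\times I)$ have boundary components of genus $g$. Embed $A$ in the interior of $F$ with connected complement. Then $A$ is nonseparating in both components of $\partial X$, so we can form
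$$Y=X\cup(R\times[1,2k])$$
using gluing maps that are the identity on $A$. We glue $R\times\{1\}$ to the component containing $F\times\{1\}$, and $R\times\{2k\}$ to the component containing $F\times\{0\}$. With the slab $P=R\times[1,2k]$, this is a genus $g$ closure of $M$. We call it a *spiral*.

The manifold $Y$ contains $A\times\Theta$, where $\Theta=\mathbb R/2k\mathbb Z$ has coordinate $t$. The rest of $Y$ consists of $2k$ *layers*:

- layer $0$ is the closure of $X\setminus(A\times I)$, and contains $M$;
- layer $j$ is $S\times[j,j+1]$, for $1\le j\le 2k-1$.

Cut $A\times\Theta$ into $2k$ *ramps*
$$\{\,j\le t-u(s)\le j+1\,\},\qquad j\in\mathbb Z/2k.$$
Ramp $j$ is a thickened annulus joining layer $j$, at $s=0$, to layer $j+2$, at $s=1$.

The odd layers and odd ramps form one cyclic chain
$$Q\cong\widehat R\times I.$$
The surface $\widehat R$ consists of $k$ copies of $S$ joined cyclically by annuli, so its genus is
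$$\hat g=k(g-1)+1.$$
The exterior of $Q$ is the cyclic chain of even layers and even ramps:
$$\widehat X=M\cup(\widehat F\times I).$$
Here $\widehat F$ is $F$ with a chain of $k-1$ copies of $S$ inserted in place of $A$. It is connected, of genus $g(F)+(k-1)(g-1)\ge2$. Hence **$(Y,Q)$ is also a closure of $M$**, of genus $\hat g$.

**Lemma 3.** *$H(Y|R)=H(Y|\widehat R)$, as subgroups of the monopole Floer homology of $Y$.*

*Proof.* Outside $A\times\Theta$, the surface $\widehat R$ coincides with $k$ level surfaces of $P$. The group $H_2(A\times\Theta)$ is generated by a torus $T$, so
$$[\widehat R]-k[R]\in\mathbb Z[T].\tag{2}$$
By (F4), $c_1(\mathfrak s)\cdot\widehat R=k\,c_1(\mathfrak s)\cdot R$ whenever $HM_\bullet(Y,\mathfrak s)\neq0$. Since $2\hat g-2=k(2g-2)$, the two groups have the same nonzero summands. ∎

Now let $Y,Y'$ be spirals with the same $g$ and $k$, built on $X$ and $X'$. Let $C:X\to X'$ be an exterior map that is the identity near $A\times I$. Let $\psi$ be any diffeomorphism of $S$ that is the identity near $\partial S$. Define
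$$\widehat C:\widehat X\to\widehat X'$$
to be $C$ on layer $0$, $\psi\times{\rm id}$ on layer $2$, and the identity elsewhere. By Lemma 3, the maps $\Psi_C$ and $\Psi_{\widehat C}$ have the same source and target.

**Lemma 4.** *For every $\psi$, we have $\Psi_C\doteq\Psi_{\widehat C}$.*

*Proof.* For odd $j$, put $S_j=S\times\{j+\frac12\}$. This surface lies both in a level surface of $P$ and in a level surface of $Q$.

Call $Y^*$ a *regluing* of $Y$ if it is obtained by cutting along the $S_j$ and regluing by diffeomorphisms that are the identity near $\partial S_j$. In a regluing, $P$ and $Q$ are still slabs, their exteriors are still $X$ and $\widehat X$, and Lemma 3 still holds. The identity maps of the two exteriors thus give two isomorphisms $H(Y|R)\to H(Y^*|R)$. We claim that
$$\Psi_{{\rm id}_X}\doteq\Psi_{{\rm id}_{\widehat X}}.\tag{3}$$

By (S2) and Proposition 2(a),(b), it suffices to compare two regluings that differ by one Dehn twist. Its curve $a\subset S_j$ can be taken nonseparating or boundary-parallel in $S_j$. In either case, $a$ is nonseparating in both $R$ and $\widehat R$, and these surfaces induce the same framing on it.

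By (S3), one of the two regluings is $-1$ surgery on the other along $a$. Apply Proposition 2(d) once to $P$ and once to $Q$. It shows that both sides of (3) are, up to sign, the map of the same 2-handle cobordism, or both are its inverse. This proves (3).

The map $\widehat C$ and the identity of $A\times\Theta$ together define a diffeomorphism between the complements of the odd layers in $Y$ and $Y'$. It restricts to $C$ on $X$. Extend it as a product over the lower half and over the upper half of each odd layer. The two extensions need not match along $S_j$, but they define a diffeomorphism $h:Y^*\to Y'$ from a regluing of $Y$. This $h$ extends both $C$ and $\widehat C$. By Proposition 2(a),(b) and (3),
$$\Psi_C\doteq h_*\Psi_{{\rm id}_X}\doteq h_*\Psi_{{\rm id}_{\widehat X}}\doteq\Psi_{\widehat C}.\qquad∎$$

## 5. Proof of the theorem for monopoles

Say that an exterior map $C$ between closures *covers* $f:M\to M'$ if $Cm=m'f_1$ for some $f_1$ isotopic to $f$.

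**Proposition 5.** *If $C:X\to X$ covers the identity of $M$, then $\Psi_C\doteq{\rm id}$.*

*Proof.* Call an exterior self-map $C$ of $X$ *trivial* if $\Psi_C\doteq{\rm id}$. By Proposition 2, this does not depend on how a slab is glued to $X$. The trivial maps form a normal subgroup that is closed under isotopy.

*Step 1: product maps are trivial.* By a product map we mean ${\rm id}_M\cup(\phi\times{\rm id})$, where $\phi$ is a diffeomorphism of $F$ that is the identity near $\partial F$. By (S2), we may assume that $\phi$ is a twist about a nonseparating or boundary-parallel curve. Choose a nonseparating annulus $A\subset F$ disjoint from its support, and form a spiral with $k=2$.

Apply Lemma 4 with $C={\rm id}$ and with $\psi$ a nonseparating twist in $S$. It shows that one nonseparating twist of $\widehat F$ gives a trivial self-map of $\widehat X$. Since $\widehat F$ has genus at least 2, the conjugates of this twist generate its mapping class group. So every product map of $\widehat X$ is trivial.

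Apply Lemma 4 again, with $C={\rm id}_M\cup(\phi\times{\rm id})$ and $\psi={\rm id}$. Now $\widehat C$ is a product map of $\widehat X$, so $\Psi_C\doteq\Psi_{\widehat C}\doteq{\rm id}$.

*Step 2: the general case.* By isotopy extension, we may assume that $C$ is the identity near $M$. Its restrictions to $F\times\{0\}$ and $F\times\{1\}$ are then homotopic rel boundary, hence isotopic by (S1). After composing with a product map and performing an isotopy, we may assume that $C$ is supported in the interior of $F\times I$.

Extend $C$ by the identity to $h:Y\to Y$. An ambient isotopy of $Y$, pushing in the $I$-direction, carries the support of $h$ into $P$. Conjugating by it, we find that $h$ is isotopic to a diffeomorphism $h'$ that is the identity on $X$. By Proposition 2(b),
$$\Psi_C\doteq h_*\doteq h'_*\doteq\Psi_{\rm id}\doteq{\rm id}.\qquad∎$$

**Equal genera.** Let $D,D'$ be genus $g$ closures of $M,M'$, and let $f:M\to M'$ be a diffeomorphism. Isotope $f$ to be a product on $\gamma\times I$. The connected surfaces $F,F'$ have the same genus, so the induced map $\partial F\to\partial F'$ extends to a diffeomorphism $\phi:F\to F'$. Thus
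$$C=f\cup(\phi\times{\rm id})$$
covers $f$. If nonseparating copies of $A$ have been chosen in $F$ and $F'$, we can take $\phi$ to be the identity near $A$, by the classification of surfaces applied to their complements.

Define $\Psi^f_{D,D'}=\Psi_C$ for any $C$ covering $f$. If $C_1,C_2$ both cover $f$, then $C_2^{-1}C_1$ covers the identity. So the map is well defined up to sign, by Propositions 2(a) and 5. Property 1 holds by definition, and properties 2 and 3 are Proposition 2(a),(b).

We obtain a functor $V_g$ to projectively transitive systems, defined on those sutured manifolds that have genus $g$ closures.

**Different genera.** A morphism of projectively transitive systems is determined by any one of its components. Given a spiral for $M$, let
$$\sigma_{g,k}:V_g(M)\to V_{k(g-1)+1}(M)$$
be the isomorphism whose component from $(Y,P)$ to $(Y,Q)$ is the identity map of Lemma 3.

Given spirals for $M$ and $M'$ and a diffeomorphism $f$, choose $C$ covering $f$ and equal to the identity near $A\times I$. Then $\widehat C$ also covers $f$, so Lemma 4 says that
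$$\sigma_{g,k}\circ V_g(f)=V_{k(g-1)+1}(f)\circ\sigma_{g,k}.$$
Taking $f={\rm id}$ shows that $\sigma_{g,k}$ is independent of the spiral. Taking general $f$ shows that it is natural.

Set $\sigma_{g,1}={\rm id}$. A sutured manifold with a closure of genus $g$ has closures of all larger genera. Both $\sigma_{g,g}$ and $\sigma_{g+1,g-1}$ have target $V_{g(g-1)+1}$, so we have natural isomorphisms
$$\tau_g=\sigma_{g+1,g-1}^{-1}\circ\sigma_{g,g}:V_g\to V_{g+1}.$$
For $g\le g'$, put $\tau_{g,g'}=\tau_{g'-1}\cdots\tau_g$ and $\tau_{g',g}=\tau_{g,g'}^{-1}$. Then $\tau_{g',g''}\tau_{g,g'}=\tau_{g,g''}$ for all genera in which closures exist.

For $D,D'$ of genera $g,g'$, define $\Psi^f_{D,D'}$ to be the $(D,D')$ component of $\tau_{g,g'}\circ V_g(f)$. Properties 1–3 follow from the equal-genus case and the naturality of $\tau$. This proves the theorem for $SHM$.

**Twisted coefficients.** Let $D$ be a marked closure. Consider the cobordism $E_{\rm id}$ from $Y\sqcup N_{\rm id}$ to $Y$, where $N_{\rm id}\cong R\times S^1$. The curve $\eta$ in the outgoing slab extends to a cylinder across the collar $N_{\rm id}\times I$. Insert a generator of $H(N_{\rm id}|R;\Gamma_\eta)\cong\mathcal R$. By (F3), and because $\mathcal R$ is flat over $\mathbb Z$, we get an isomorphism
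$$\Xi_D:H(Y|R)\otimes_{\mathbb Z}\mathcal R\to H(Y|R;\Gamma_\eta),$$
well defined up to a unit. Define the twisted maps to be
$$\Xi_{D'}\circ(\Psi^f_{D,D'}\otimes1)\circ\Xi_D^{-1}.\tag{4}$$
Properties 1 and 2 and the last assertion of the theorem are immediate. Property 3 holds because a diffeomorphism of marked closures induces a diffeomorphism of the cobordisms defining $\Xi$. This proves the theorem for $\underline{SHM}$. ∎

## 6. Proof of the theorem for instantons

The argument is the same, but we must carry along a curve that specifies the bundle.

An *odd closure* has an oriented closed curve $\alpha\subset Y\setminus M$ that crosses $P$ once, upward and transversely to the levels. It meets $X$ in an arc $\{q\}\times I$, for some product structure on $F\times I$. This last condition is implicit in [BS, §9], whose construction begins by matching these arcs by a diffeomorphism. Any arc transverse to the levels can be made vertical by a level-preserving diffeomorphism.

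The group $SHI(D)=I_*(Y|R)_\alpha$ is the generalized $(2g-2)$-eigenspace of the operator $\mu(R)$ on instanton homology with determinant line dual to $\alpha$. For a marked odd closure, $\underline{SHI}(D)=I_*(Y|R)_{\alpha+\eta}$. From now on all diffeomorphisms and isotopies preserve $\alpha$, and signs are replaced by elements of $\mathbb C^\times$.

The inputs are as follows.

- The gluing law holds for cobordisms equipped with a surface bounding the curves, with Donaldson invariants in the closed case [D], [KM, §7].
- Excision holds for surfaces on which the determinant line has equal odd degree [KM, Theorem 7.7].
- For $\alpha=\{p\}\times S^1$, both $I_*(R\times S^1|R)_\alpha$ and $I_*(R\times S^1|R)_{\alpha+\eta}$ are one-dimensional [KM, Propositions 7.4 and 7.8]. The group of any surface bundle with a section $\alpha$ is then one-dimensional, since excision with the bundle of inverse monodromy gives the product.
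- For a torus $T\subset Y$, the operator $\mu(T)$ is nilpotent on $I_*(Y|R)_\alpha$ [KM, Proposition 7.5].
- The Donaldson series of a blown-up K3 surface, with determinant $e_1$, is
$$z\mapsto\pm\exp(z^2/2)\,\sinh(e_1\cdot z)\prod_{i\ge2}\cosh(e_i\cdot z)$$
by [KM2] and [FS].

**Lemma 1.** Equip $L$ with the disc $\{p\}\times D^2$, where $p\notin a$. In $K$, this is the intersection of $L$ with the exceptional sphere $e_1$. At $z=\lambda R$, the Donaldson series is
$$\pm\sinh\lambda\,\cosh^{2g-3}\lambda,$$
in which $e^{(2g-2)\lambda}$ has nonzero coefficient. By gluing, this function is obtained by applying a fixed linear functional to $e^{\lambda\mu(R)}v$, where $v$ is the relative invariant of $L$. Hence $v$ has a nonzero component in $I_*(\partial L|R)\cong\mathbb C$.

**Proposition 2.** The arcs $\alpha\cap P$ and $\alpha'\cap P'$ join to a section $\alpha_C$ of $N_C$. Equip $E_C$ with the surface $((\alpha\cap X)\times I)\cup(\alpha_C\times I)$. In the proof, the pieces $Z$ then carry a section over the pair of pants in (a), and the disc $\{p\}\times D^2$ in (b) and (d). In (d), we require the surgery curve to avoid $\alpha$.

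Homologous surfaces act compatibly on the ends of a cobordism. So only the component of a relative invariant in $I_*(N_C|R)$ contributes to (1). The proof is otherwise unchanged.

**The spiral.** We need one curve that makes both $(Y,P)$ and $(Y,Q)$ odd closures. Fix $q\in A$ with $s(q)=\frac12$. Fix a simple closed curve $b\subset R$ that crosses $A$ once, through $q$, in the direction of increasing $s$.

Since $u(\frac12)=1$, the segment $\{q\}\times[0,1]\subset A\times\Theta$ crosses both $X$ and ramp $-1$ from bottom to top. Its upper end lies on the bottom of ramp $0$. From there, travel $k-1$ times around $b$ inside $\widehat X$, through layers $2,4,\dots,2k-2$, rising steadily from the bottom of $\widehat X$ to its top. Make this second arc vertical near its ends.

Along the second arc, $t$ increases strictly, by $2(k-1)+1$ in total. It therefore ends at $(q,2k)=(q,0)$, and the two arcs form an embedded closed curve $\alpha$. The first arc is $\alpha\cap X=\alpha\cap Q$, and the second is $\alpha\cap P=\alpha\cap\widehat X$. Both arcs are transverse to both families of levels. So both closures are odd. Note that $\alpha$ avoids layer $0$ and every odd layer.

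**Lemmas 3 and 4.** By (2), $\mu(\widehat R)-k\mu(R)$ is a multiple of $\mu(T)$. These operators commute, and $\mu(T)$ is nilpotent on both $I_*(Y|R)_\alpha$ and $I_*(Y|\widehat R)_\alpha$. Each of these subspaces therefore contains the other, which proves Lemma 3.

In Lemma 4, require $\psi$ to be the identity near $b\cap S$. All regluings and surgeries take place in the odd layers, away from $\alpha$, so the proof applies unchanged.

**Proposition 5.** Use mapping class groups with a marked point. Each generating twist of $(F,q)$ in (S2) is supported away from some nonseparating annulus $A$ centred at $q$. For $\psi$, take a twist about a nonseparating curve in $S\setminus b$, which exists because $S\setminus b$ has genus $g-1\ge1$.

The arc $\alpha\cap\widehat X$ lies over a path in $\widehat F$ that avoids both layer $0$ and the support of $\psi$. Make the arc vertical by changing the product structure only over a neighbourhood of this path. Both maps $\widehat C$ in Step 1 remain product maps, so Step 1 applies.

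In Step 2, $C$ preserves $(F\setminus\{q\})\times I$, so (S1) applies with the marked point. The upward push can be taken to preserve $\alpha$.

**Conclusion.** The construction of $V_g$, $\sigma$ and $\tau$ now applies, with $\phi:F\to F'$ chosen to match the marked points. This proves the theorem for $SHI$.

Finally, add the cylinder on $\eta$ to the surface in $E_{\rm id}$, and insert a generator of $I_*(R\times S^1|R)_{\alpha+\eta}$. Excision gives an isomorphism
$$\Xi_D:I_*(Y|R)_\alpha\to I_*(Y|R)_{\alpha+\eta}.$$
Conjugating by it as in (4) proves the theorem for $\underline{SHI}$. ∎

## 7. Relation to the original maps

This section is not needed for the proof.

In a fixed genus, the untwisted map of [BS] can be written as a composite of diffeomorphisms, the handle maps of Proposition 2(d), and their inverses. By Proposition 2, it equals ours up to a unit. The twisted maps in a fixed genus also agree, because [BS, §§7 and 9] shows that theirs satisfy (4).

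Each full system is canonically isomorphic to its subsystem of closures of least genus, and diffeomorphisms preserve that genus. Our functors are therefore naturally isomorphic to those of [BS]. I do not claim that the individual maps between different genera coincide with their torus-excision maps.
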